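# A Polynomial-Size Approximate Kernelization Scheme for Packing Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *hole* is an induced cycle of length at least four. Disjoint Hole Packing asks for $k$ vertex-disjoint holes in a graph. It is fixed-parameter tractable, but has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Lokshtanov, Panolan, Ramanujan and Saurabh asked whether it admits a polynomial-size approximate kernelization scheme (PSAKS). We show that it does. For every fixed $\epsilon>0$, a deterministic polynomial-time algorithm either finds $k+1$ disjoint holes, or returns an induced minor with $k^{O_\epsilon(1)}$ vertices in which the maximum number of disjoint holes is at least $1-\epsilon$ times the original one.

## 1 Introduction

Packing vertex-disjoint cycles is a standard example of a fixed-parameter tractable problem that has no polynomial kernel, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [2]. When Lokshtanov, Panolan, Ramanujan and Saurabh [12] introduced lossy kernelization, one of their main results was that an arbitrarily small loss removes this obstacle: the problem admits a PSAKS. We study the corresponding problem for holes, the obstructions to chordality.

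> **Disjoint Hole Packing**  **Parameter:** $k$
> **Input:** A graph $G$ and an integer $k$.
> **Question:** Does $G$ contain $k$ pairwise vertex-disjoint holes?

Subdividing every edge turns cycles into holes, so this problem generalizes cycle packing and inherits its kernel lower bound. Marx [13] proved that it is fixed-parameter tractable. The open problems of [12] include the following.

> Does Disjoint Hole Packing admit a PSAKS?

To our knowledge, no approximate kernel of polynomial size was known for any constant ratio.

**Our Results and Methods.** Let $\nu(G)$ be the maximum number of disjoint holes in $G$.

**Theorem 1.1.** *For every $\epsilon>0$ there is a polynomial-time algorithm that, given $(G,k)$, outputs either $k+1$ disjoint holes or an induced minor $G'$ of $G$ with $(k+1)^{O_\epsilon(1)}$ vertices and $\nu(G')\ge(1-\epsilon)\nu(G)$. Consequently, Disjoint Hole Packing admits a PSAKS.*

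**Overview of the proof of Theorem 1.1.** A theorem of Kim and Kwon [10] gives a set $X$ of polynomial size such that $G-X$ is chordal. We then take three steps.

First, we bound the cliques of the part of $G-X$ through which holes travel.

Second, we restrict the neighbours of $X$ on the holes to a set of polynomial size. If such a neighbour escapes our marking, its hole has many local substitutes. Where the chordal graph is wide, discarding a random $\epsilon$-fraction of the solution makes room for a substitute. Where it is narrow, either few holes attach there and we enumerate their patterns, or many do and they pay for the few holes passing through.

Third, we shorten the long interval graphs that remain, while preserving which path ends are joined to which. If many paths run in parallel, random discarding leaves enough room to realize any pairing. This fails at logarithmic width. For width $\omega$ we therefore give an exact reduction to size $2^{O(\omega)}$, although there may be $\omega!$ pairings to preserve. Randomness is used only in the analysis.

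**Related Work.** Reducing the cliques of $G-X$ is also a step in Marx's algorithm [13] and in the kernels for Chordal Vertex Deletion [1, 9]. We borrow from these kernels the idea of marking vertices by how far they reach in a clique tree. Our use of rich families and of averaging over marking levels follows the treatment of cycle packing in [12]. Enumerating small configurations while charging a constant loss to large ones is the accounting used for Connected Vertex Cover in [12] and for Clique Contraction by Gunda et al. [8]. Section 5 uses a reachability argument familiar from temporal graphs [6], and a count resembling those for piecewise testable languages [11]. Exact kernels for disjoint paths in some subclasses of chordal graphs appear in [3]. Packings of mutually non-adjacent holes, a different problem, are studied in [4].

**Guide to the paper.** Section 2 fixes notation. Sections 3, 4 and 5 carry out the three steps, and Section 5 can be read independently. Section 6 proves Theorem 1.1.

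## 2 Preliminaries

### 2.1 Chordal Graphs

**Proposition 2.1 ([10, Theorem 1.1]).** *There are constants $c_1,c_2$ and a polynomial-time algorithm that, given $G$ and $k\ge1$, finds either $k+1$ disjoint holes or a set $X$ of at most $c_1k^2\log k+c_2$ vertices meeting every hole.*

Fix such a set $X$ and call its vertices *hubs*. Fix $0<\epsilon<1/8$, and put $\nu=\nu(G)$, $\kappa=|X|+2$ and $p=2\kappa+1$. A quantity is *small* if it is $\kappa^{O_\epsilon(1)}$. Since $\nu\le\kappa$, a packing of holes misses at least one vertex of every clique of size $p$. An instruction to mark $p$ vertices of a smaller set means to mark all of it.

By [7], $G-X$ is the intersection graph of subtrees $T_v$ of a tree $T$. The *bag* of a node $t$ is the clique $B(t)=\{v:t\in T_v\}$, and every clique lies in a bag. By splitting nodes and subdividing edges, we assume that $T$ is subcubic and that adjacent bags differ in at most one vertex.

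**Observation 2.2.** *An induced path of $G-X$ has at most two vertices in a bag. If the subtree of one of its vertices lies in a component of $T-t$, then the subtree of one of its ends lies in that component.*

Indeed, otherwise the path reaches $B(t)$ on both sides of that vertex and has a chord.

### 2.2 Rooted Cycles

The *segments* of a cycle through $X$ are the paths left after deleting its hubs. Their ends are its *attachments*. A *petal* is a hole with exactly one hub. Its two attachments are its *ends*, and the rest of its segment is its *stem*.

A *rooted cycle* is a cycle with an edge $xa$, where $x\in X$, such that no vertex of the cycle is adjacent to both $x$ and $a$. We require $a\notin X$ unless the cycle lies in $X$, and call $a$ the *root*. Every hole can be rooted.

**Observation 2.3.** *The vertex set of a rooted cycle contains a hole. A cycle stays rooted if we keep the edge $xa$ and reroute the rest, adding only non-neighbours of $a$.*

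*Proof.* Among the other vertices of the cycle, take a shortest path from $N(a)$ to $N(x)$. It has at least two vertices, so it forms a hole with $x$ and $a$. The second statement is immediate. ∎

A rooted cycle is *normal* if no chord joins two non-hubs. We can make it normal by shortcutting such chords, always keeping the side that contains $xa$. This creates no new attachments.

### 2.3 Lossy Kernelization

A packing $\mathcal C$ of holes has value $\min\{|\mathcal C|,k+1\}$. An *$\alpha$-approximate kernel* [12] consists of two polynomial-time algorithms. The first produces an instance whose size is bounded in terms of $k$. The second turns any $c$-approximate solution of that instance into an $\alpha c$-approximate solution of the input. A *PSAKS* provides a $(1+\epsilon)$-approximate kernel of polynomial size for every fixed $\epsilon>0$.

An *induced minor* is obtained by deleting vertices and contracting edges. Both operations preserve chordality. Hence the branch sets of a hole in an induced minor together contain a hole of $G$, and packings lift without loss.

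## 3 Bounding the Cliques

Given $H\subseteq V(G)\setminus X$, call a packing *tidy* if each of its vertices outside $X\cup H$ is an end of a petal.

**Lemma 3.1.** *In polynomial time we can compute $H$ such that $G[H]$ has clique number at most $w=O(\kappa^4)$ and some maximum packing is tidy.*

Start with $H=V(G)\setminus X$, and let $S$ be a maximum clique of $G[H]$. In this section, root $T$ at a node whose bag contains $S$.

For a hub $z$, let $S_z=S\setminus N(z)$. A node is *$z$-heavy* if its bag contains at least $p$ vertices of $S_z$. The *$z$-branches* are the components left after deleting these nodes. Each meets the subtrees of fewer than $p$ vertices of $S_z$. For a hub $x$, a *$(z,x)$-ear* is an induced path $u'Qx$ with $u'\in S_z$, where $Q$ is a nonempty path of $G-X$ whose subtrees lie in one $z$-branch. All vertices of $Q$, except possibly the last, must be in $H$.

For non-adjacent hubs $x,y$, let $S_{xy}=S\cap N(x)\cap N(y)$. A non-root node $t$ is *$xy$-useful* if $|S_{xy}\setminus B(t)|<p$ and some $x$–$y$ path has all its other vertices in $H$, with subtrees at or below $t$.

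**Marking Scheme 3.1.** For all such $x,y,z$:

1. Mark $p$ vertices of $S_z$ and $p$ vertices of $S_z\cap N(x)$.
2. Greedily collect up to $4\kappa+2$ $(z,x)$-ears with distinct first vertices and distinct branches. Mark their first vertices. If fewer ears are found, also mark every vertex of $S_z$ whose subtree meets one of their branches.
3. Consider the $xy$-useful nodes with no $xy$-useful proper descendant. If there are fewer than $2\kappa+2$, mark $S_{xy}\setminus B(t)$ for each of them.

**Reduction Rule 3.1.** If some $u\in S$ is unmarked, remove it from $H$ and start again.

*Proof of Lemma 3.1.* Only $O(\kappa^4)$ vertices are marked, so it suffices to show that the rule preserves a tidy maximum packing. Suppose $u$ lies on a hole $C$ of such a packing and is not a petal end. We replace $C$.

*Case 1: some hub $z$ of $C$ is not adjacent to $u$.* Since $u\in S_z$ is unmarked, the root is $z$-heavy.

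Suppose each neighbour of $u$ on $C$ has a neighbour in $S_z$ unused by the packing. Replace $u$ by these one or two vertices. The two neighbours of $z$ on $C$ are still joined through non-neighbours of $z$, and a shortest such connection gives the required hole.

Otherwise some neighbour $u^*$ of $u$ on $C$ has no unused neighbour in $S_z$. By step 1 it is not a hub, and its subtree lies in a $z$-branch. Follow $C$ from $u^*$, away from $u$, until just before the next hub $x$, obtaining a path $Q$. As $T_u$ contains the top of the branch, all subtrees of $Q$ lie in the branch. Moreover, $x$ is not adjacent to $u$, since otherwise $x$ would be the only hub of $C$. Thus $uQx$ is an ear.

Since $u$ is unmarked, step 2 found $4\kappa+2$ ears. At most $2\kappa$ start at a used vertex, and at most $2\kappa$ have a branch containing the subtree of an attachment. By Observation 2.2, two ears meet the packing only in $x$. Together they contain a petal with stem in $H\setminus\{u\}$, which replaces $C$.

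*Case 2: every hub of $C$ is adjacent to $u$.* Then $C=xuyP$ for non-adjacent hubs $x,y$ and a path $P$ in $H$. Let $t$ be the highest node in the subtrees of $P$. We have $u\notin B(t)$.

If $|S_{xy}\setminus B(t)|\ge p$, an unused vertex of this set can replace $u$. Otherwise $t$ is useful. Since $u$ is unmarked, step 3 then found at least $2\kappa+2$ incomparable useful nodes. Two of them have no attachment's subtree at or below them. By Observation 2.2, their paths meet the packing only in $x$ and $y$. Chosen shortest, these paths form a hole avoiding $u$. ∎

From now on $H$ is fixed, $Z=V(G)\setminus(X\cup H)$, and the marks above are forgotten.

## 4 Bounding the Attachments

A rooted cycle is *$K$-anchored* if it lies in $X\cup H\cup K$ and its attachments belong to $K$.

**Lemma 4.1.** *In polynomial time we can compute a small set $K\subseteq V(G)\setminus X$ such that $G$ has at least $(1-6\epsilon)\nu$ disjoint $K$-anchored rooted cycles.*

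Let $d=\lceil\epsilon^{-2}\rceil$, so $(1-\epsilon)^d\le\epsilon$. Choose a multiple $\sigma$ of 3 with $\Pr[\mathrm{Bin}(\sigma/3,\epsilon)<2d+6]\le\epsilon$, and let $c=\lceil6\sigma/\epsilon\rceil$.

### 4.1 Regions and Objects

Root $T$ arbitrarily. We grow a set $M$ of nodes, initially just the root, which is closed under least common ancestors between rounds. The components of $T-M$ are *regions*. There are at most $3|M|$ of them, each with one or two neighbours in $M$.

If a region has two neighbours, the path between them is its *spine*. We read it from top to bottom as left to right. Each node of $T$ *projects* to the nearest spine node, so a subtree projects to an interval.

Every vertex has one of three *statuses*:

- It is *marked* if it is a hub, a vertex of $H$ whose subtree meets $M$, or a vertex of $Z$ that we have explicitly marked.
- It is *inner* if it is a non-hub whose subtree avoids $M$.
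- It is *loose* otherwise. Loose vertices belong to $Z$.

Only loose vertices are ever marked explicitly. Let $Y$ be the current set of marked vertices. Inner vertices in different regions are non-adjacent.

An *object* with *core* $A$ and *body* $P$ is one of the following.

- A hole whose marked vertices form $A$, with $|A|\le3$, and whose inner vertices form a possibly empty path $P$. At most two of its unmarked vertices lie in $Z$, and these are attachments.
- A *link*: an induced path $yPu$ with $y\in X$, $u\in Y$ and $A=\{y,u\}$. Here $P$ is a nonempty path of inner vertices, all in $H$ except possibly the first.

The *support* of an object is the union of the subtrees of its body. Two links with the same core and disjoint supports form a hole. A *family* consists of all objects of one kind, with one core, whose supports lie in one region or are all empty.

Every search for an object below takes polynomial time: guess its loose vertices and the ends of its body, and find a shortest path through the permitted vertices.

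### 4.2 The Marking Procedure

The procedure runs in *plain* and *wide* rounds. Two consecutive rounds of the same kind form a *phase*. We perform four plain phases and then $\lceil12/\epsilon\rceil$ *levels*. A level consists of a wide phase, Marking Scheme 4.4, and a plain phase.

At the start of each round, set $q=200\kappa(w+\kappa)+2|Y|$. An object is *hit* if a node of its support enters $M$ or one of its loose vertices is marked.

**Marking Scheme 4.1 (plain round).** For each family, repeatedly record an object whose support avoids the tops of previously recorded supports and whose loose vertices are new. Always choose one whose support has the deepest top. If $q$ objects are recorded, stop and call the family *rich*. Otherwise add the recorded tops to $M$ and mark the recorded loose vertices.

The recorded supports are disjoint, because a subtree meeting one with a top at least as deep contains that top. Every object of a family that is not rich is hit.

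For wide rounds, let $Y^0$ be the marked set at the start of the level. A region is *narrow* if it has one neighbour, or if its neighbours $l,r$, from left to right, satisfy
$$|(B(r)\setminus B(l))\cap(H\cup Y^0)|\le\sigma .$$
Wide rounds never add a node inside a narrow region.

A *window* $J$ is an interval of interior spine nodes, and its *territory* is the set of nodes projecting into it. A vertex is *short* in $J$ if its subtree meets $J$ without containing $J$. A node of $J$ is *thin* if its bag contains at most $\sigma$ short vertices of $H\cup Y^0$. An object is *roomy* in $J$ if its support projects strictly between two nodes $l,r\in J$ and $[l,r]$ has no thin node.

**Marking Scheme 4.2 (wide round).** Treat families with empty support as in a plain round, and ignore families in narrow regions. For each other family, scan the interior of its spine from left to right.

1. Take the shortest window that starts at the first unscanned node and has a roomy object with no previously recorded loose vertex. Record the window and the object, and continue after the window. If $q$ windows are recorded, stop and call the family *rich*.
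2. If the family is not rich, mark its recorded loose vertices. Let $\mathcal J$ consist of its recorded windows, each without its last node, and the unscanned remainder. *Propose* those last nodes and the ends of each $J\in\mathcal J$. If $J$ has thin nodes, also propose the first and last of them, $l_J$ and $r_J$, and their neighbours on the spine.

Then, on each spine, take the inclusion-maximal intervals $[l_J,r_J]$ from all families, in order. Shorten each on the left so that it starts no earlier than its predecessor ends. Add to $M$ every proposed node that is not strictly inside a resulting interval.

**Claim 4.2.** *Every object of a family that is not rich is now hit or has its support in a narrow region.*

*Proof.* This is clear for empty supports. Each resulting interval bounds a narrow region, because its right end is thin in a window containing the interval.

Consider an object with no newly marked loose vertex. It is not roomy in any $J\in\mathcal J$, so its projection contains a proposed node or lies inside some $(l_J,r_J)$. Hence the projection contains a new node of $M$ or lies strictly inside a resulting interval. In the first case, either the object is hit or its support lies in a region that has this new node as its only neighbour. ∎

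**Marking Scheme 4.3 (end of every round).**

1. For each hub $y$ and each $v\in H\setminus N(y)$ just marked, consider the vertices that were inner at the start of the round. Let $D$ be the component containing $v$ among those in $H\setminus N(y)$. If the formerly inner vertices adjacent to both $y$ and $D$ form a nonempty clique, add a node whose bag contains it. In a wide round, omit the node if it lies in a narrow region.
2. Close $M$ under least common ancestors.
3. For each hub $x$, node $t\in M$ and marked $v\in H$, mark the $p$ vertices of $(Z\cap B(t)\cap N(x))\setminus N(v)$ whose subtrees are closest to $T_v$.

Step 3 is also performed before the first round.

A *pattern* for a narrow region $R$ is a list of at most $2c+\sigma$ entries. An entry specifies $u,u'\in Y$, a hub $x$, a set $F_x$ of at most two marked vertices, and whether loose vertices are allowed. A *realization* consists of disjoint nonempty paths, one per entry, from a neighbour of $u$ to a neighbour of $u'$, subject to three conditions.

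- Each vertex is inner in $R$, or loose if allowed. It lies in $H$ unless it is an end placed next to a hub.
- No vertex is adjacent to $x$, except the first if $u=x$ and the last if $u'=x$.
- For each $x$, these excepted ends and the vertices of $F_x$ are distinct and pairwise non-adjacent.

After guessing the ends, we can test for a realization by dynamic programming over $T$. Indeed, there are constantly many paths, and each may be assumed to have at most two vertices per bag. We can therefore list the sets of loose vertices that realizations use. These sets have bounded size.

**Marking Scheme 4.4.** For each narrow region and pattern, use the sunflower lemma [5] to store a small collection of realizations with the following property. Any set of at most $2\kappa$ loose vertices avoided by some realization is avoided by a stored one. This scheme changes no status.

Finally, let $K$ consist of all marked non-hubs, the loose vertices and body ends of all recorded objects, and the path ends of all stored realizations. There are constantly many rounds, each increasing all quantities polynomially, so $K$ is small.

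### 4.3 Attachments That Stay Unmarked

Choose a tidy maximum packing $\mathcal C^*$ with the fewest vertices. Subject to that, minimize the sum of the times at which its vertices in $Z$ are marked. A vertex that is never marked counts as marked after the procedure ends.

**Lemma 4.3.** *Between rounds, if a petal of $\mathcal C^*$ has a loose end $a$, then every marked vertex of its stem is adjacent to $a$.*

*Proof.* Let $x$ be its hub and $t\in T_a\cap M$. Suppose a marked stem vertex $v$ is not adjacent to $a$. Step 3 of Marking Scheme 4.3 marked an unused vertex $a'\in B(t)\cap N(x)\setminus N(v)$ that reaches at least as far from $t$ towards $T_v$ as $a$ does. Thus $a'$ has a neighbour on the stem before $v$.

The node of $T_v$ closest to $t$ belongs to the subtree of a vertex before $v$. The vertices after $v$ avoid this node, so they are not adjacent to $a'$. Joining $a'$ to its last neighbour on the stem gives a petal that is no longer and has an end marked earlier. This contradicts the choice of $\mathcal C^*$. ∎

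Call an unmarked attachment $a$ of $C\in\mathcal C^*$ *open*. We associate an object $O(a)$ with it.

If $C$ has a loose vertex, let $O(a)=C$. This is an object by Lemma 4.3. Otherwise, walk along $C$ from a hub $y$ next to $a$, through $a$, to the first marked vertex $u$. If $u=y$ or $u$ is adjacent to $y$, let $O(a)=C$. If not, the walk is a link, and we take it as $O(a)$.

**Lemma 4.4.** *Suppose that during a phase an open attachment $a$ of $C$ keeps its status, as does the other end if $C$ is a petal. Let $O$ be its object at the start. Then one of the following holds.*

1. *Some family rich in this phase has its core in $V(O)$. Its supports are empty or lie in the region that contained the support of $O$.*
2. *The phase is wide, and at its end the support of $O(a)$ is nonempty and lies in a narrow region.*

*Proof.* The object $O(a)$ and its support can only shrink during the phase. Suppose both conclusions fail.

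If $C$ has a loose vertex, then $C$ is hit in both rounds. Its ends keep their status, so two stem vertices become marked. This contradicts Lemma 4.3.

Otherwise $a$ is inner. In the first round, the family of holes with core $\{y\}$ in the region of $a$ is not rich. At the start of the second round, the region of $a$ therefore contains no such object without loose vertices. In particular, the core of $O(a)$ is not $\{y\}$.

In the second round $O(a)$ is hit at a body vertex $v\ne a$, and $v\in H\setminus N(y)$. Let $D$ be its component in Marking Scheme 4.3. The formerly inner vertices adjacent to both $y$ and $D$ include $a$. They form a clique, since two non-adjacent ones would give an object just excluded. Hence a node of $T_a$ is added to $M$ or lies in a narrow region. Either $a$ changes status or conclusion 2 holds, a contradiction. ∎

**Lemma 4.5.** *Suppose several families, each rich in a plain round, have disjoint cores. Their recorded objects yield disjoint holes, one per family. Outside the cores, these holes can avoid any given $2\kappa$ vertices.*

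*Proof.* Each core contains a hub, so there are at most $\kappa$ families. We need one hole or two links from each.

Discard the objects that have a forbidden vertex or a core vertex outside their own core. This costs each family at most $5\kappa$ objects. Among the families still to be served, repeatedly select an object whose support has the deepest top, taking empty supports last. A selection rules out at most one object per family through its support, and two through its vertices in $Z$. Since $q>11\kappa+2$, no family runs out. ∎

**Lemma 4.6.** *After the first four phases, at most $6\nu$ attachments are open.*

*Proof.* For each attachment still open, the statuses in Lemma 4.4 have changed at most three times, so that lemma applies in some phase. It gives a rich family whose core lies in the attachment's segment and the hubs bounding it.

A segment shares these hubs with at most two others. Thus at least a third of the segments with open attachments give disjoint cores. By Lemma 4.5, there are at most $3\nu$ such segments. ∎

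### 4.4 Inserting Objects

**Lemma 4.7.** *Let $\mathcal C$ be a packing of $K$-anchored rooted cycles with at most $5\kappa$ vertices in $Z$. Suppose $m$ families, rich in one wide phase, have cores disjoint from each other and from $\mathcal C$. Then there are at least $(1-4\epsilon)(|\mathcal C|+m)$ disjoint $K$-anchored rooted cycles.*

*Proof.* Make the cycles of $\mathcal C$ normal. We first select one recorded hole or two recorded links from each family.

*Selecting windows.* On the spine of a family, a node is *critical* if it is an end of the projection of one of the following: the subtree of an attachment of $\mathcal C$, the subtree of a non-hub core vertex, or a previously selected territory. The *guards* are the vertices of $H\cup V(\mathcal C)$ in critical bags, their neighbours on segments of $\mathcal C$, and the vertices of $Y^0\cap Z$.

A recorded window is *admissible* if:

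- it contains no critical node;
- no guard is short in it; and
- the non-core $Z$-vertices of its object avoid $\mathcal C$, all cores and all earlier objects.

There are at most $14\kappa$ critical nodes and $42\kappa(w+2\kappa)+|Y^0|$ guards. Each guard is short in at most two windows of a family. The last condition excludes at most $12\kappa$ windows. By the choice of $q$, an admissible window always exists.

Among the families still to be served, select an admissible window with the deepest top. It is disjoint from the projection of every earlier territory. Otherwise it would lie strictly inside that projection and would have been preferred earlier. Thus the selected territories are disjoint. Families with empty support are served last and need only the third condition.

*Lanes.* Fix a selected window $J$ and its object $O$, with $l,r$ as in the definition of roomy. Call a segment *busy* if it has a vertex short in $J$.

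The ends of a busy segment project to opposite sides of $J$. Indeed, if an end spans $J$, then only that end and its neighbour can meet $J$, and both are guards. If both ends project to one side, then every vertex meeting $J$ lies in a critical bag, by Observation 2.2.

The *lane* of a busy segment is a shortest subpath from $B(l)$ to $B(r)$. By normality, these lanes belong to distinct cycles. Add a maximal collection of disjoint induced *dummy lanes* from $B(l)$ to $B(r)$, using short vertices of $H$ outside $\mathcal C$ that meet $[l,r]$.

There are now at least $\sigma/3$ lanes. Otherwise, since every bag in $[l,r]$ has more than $\sigma$ short vertices of $H$, two would remain available in each bag. Adjacent bags differ in at most one vertex, so there would be another dummy lane.

No lane contains a vertex of a critical bag. Such a vertex is not short, so it would span $J$. It would then be the neighbour on its segment of a short vertex, making that vertex a guard. Consequently:

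(∗) The subtrees of lane vertices avoid all earlier territories. They also avoid the subtree of every attachment of $\mathcal C$ whose projection misses $J$.

In particular, lanes of different windows are disjoint.

*Making room.* Discard each cycle of $\mathcal C$ independently with probability $\epsilon$. A lane is *spare* if it is a dummy or its cycle is discarded.

The body vertices of $O$ that meet the spine form a possibly empty subpath $z_1,\dots,z_n$. By Observation 2.2, the other body vertices avoid $\mathcal C$. List the lanes met by $z_3,z_4,\dots$ in order of first appearance. With probability at least $1-2\epsilon$, both of the following hold:

- there are at least $2d+6$ spare lanes;
- the list has at most $d$ entries, or one of its first $d$ entries is spare.

If this fails, abandon the family.

If the list has a spare lane, let $z_i$ be its first vertex on such a lane. Follow that lane from $z_i$ until it reaches or becomes adjacent to $z_n$, and resume $O$ at $z_n$.

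Let $a$ be the end, on the side of $z_1$, of the segment of $O$ containing the body. For a link, orient the body from its hub $y$ and take its first vertex. The added vertices are not adjacent to $a$. To see this, suppose the $z_j$ progress to the right. The leftmost spine node of $T_{z_3}$ has $T_a$ strictly on its left side. Because the lane is induced, its vertices after $z_i$ lie strictly to the right of that node.

Root the new cycle at $a$, using the earlier link if there are two. By (∗), rerouting the later link also adds no neighbour of the root.

The object now meets at most $d+3$ lanes. For each non-spare lane it meets, replace the interior of that lane by a different spare lane that the object avoids. This is possible because $B(l)$ and $B(r)$ are cliques. The replaced lane has at least three vertices, so by normality the root of its cycle does not span $J$. By (∗), that cycle stays rooted.

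No attachment changes in these reroutings. The expected number of cycles is at least $(1-\epsilon)|\mathcal C|+(1-4\epsilon)m$. ∎

### 4.5 Proof of Lemma 4.1

By Lemma 4.6, attachments change status at most $12\nu$ times during all levels. Choose a level with at most $\epsilon\nu$ changes, and discard the holes affected. Statuses and regions now refer to the end of its wide phase.

Set aside every remaining hole that contains the core of a family rich in this phase. By Lemma 4.4, every open attachment $a$ of the other holes has the support of $O(a)$ in a narrow region. We say that $a$ is *located* there.

At most $\sigma$ of these other holes have an inner vertex in a narrow region $R$ but no attachment located in it. Indeed, such a hole must pass through $R$ from one neighbour to the other. It then uses a marked vertex of $B(r)\setminus B(l)$, and this vertex lies in $H\cup Y^0$.

Call $R$ *crowded* if more than $c$ attachments are located in it. Discard the holes that merely pass through a crowded region. This loses at most $6\nu\sigma/c\le\epsilon\nu$ holes. Also set aside the holes with an attachment located in a crowded region.

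*Regions that are not crowded.* On each retained hole not contained in $X$, choose a hub $x$ next to a non-hub. A *fragment* is a maximal subpath of unmarked vertices. Assign it to its region. If the hole has a loose vertex, assign all its fragments to the region of its body instead.

A region receives at most $2c+\sigma$ fragments. They realize a pattern in which $F_x$ consists of the marked neighbours of $x$ on its hole. Loose vertices are allowed only for holes that have one.

Region by region, replace the fragments by a stored realization that avoids the at most $2\kappa$ loose vertices used elsewhere. Each $x$ still has exactly two neighbours among the vertices of its cycle. They are non-adjacent, either by the definition of a realization or because they are inner in different regions. We thus obtain $K$-anchored rooted cycles, with no inner vertex in any crowded region.

*Crowded regions.* For each hole set aside because of a crowded region, apply Lemma 4.4 to the following plain phase. It gives a rich family whose supports are empty or lie in that region. Its core consists of vertices of the hole that are marked or are inner in that region, so the retained cycles avoid it. Lemma 4.5 replaces all these holes by $K$-anchored holes avoiding the retained vertices of $Z$.

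Finally, apply Lemma 4.7 with one rich family for each hole set aside first. This leaves at least $(1-4\epsilon)(1-2\epsilon)\nu\ge(1-6\epsilon)\nu$ cycles. ∎

## 5 Shortening Interval Graphs

In this section vertices are intervals, called *slots*, with pairwise distinct endpoints, called *births* and *deaths*. A *time* is a point that is not an endpoint. We identify times with no endpoint between them.

A *window* is an interval $[l,r]$ between two times. A slot is *internal* if it lies inside the window, and *short* if it meets the window without containing it. The *width* is the maximum number of short slots alive at one time of the window.

A *route* is an induced path whose first slot is alive at $l$, whose last slot is alive at $r$, and whose remaining slots, at least one, are internal. A *linkage* is a set of disjoint routes. Linkages are *equivalent* if they join the same pairs of ends.

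A route has a short slot alive at every time of the window. A linkage induces one in each subwindow, consisting of the subpaths internal to it and their neighbours. This induced linkage may be replaced by an equivalent one. We shorten rerouted paths to induced paths without comment.

A *peak* consists of internal slots $y,u$ such that the birth of $y$ is immediately followed by the death of $u$. To *flatten* it, contract $uy$, or delete $u$ if $u=y$. This lowers only a local maximum of the number of live slots. A window with at most $W$ live slots at any time and $N$ peaks meets $O(W(N+W))$ slots.

A peak is *safe* if every linkage has an equivalent one in which $u$ and $y$ do not lie on different routes. Flattening a safe peak preserves all linkages up to equivalence. If $u=y$, no route uses this slot.

### 5.1 Moving Between Lanes

Let $t_0<\dots<t_b$ be times, and let $\mathcal U$ be a set of slots with at least $n$ alive throughout $[t_0,t_b]$. Let $u_1,\dots,u_s$ be distinct slots alive at $t_0$, and $v_1,\dots,v_s$ distinct slots alive at $t_b$, where $s\le n$. Assume that none of these slots, and no slot of $\mathcal U$, is alive at both $t_0$ and $t_b$.

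**Lemma 5.1.** *There are disjoint paths from $u_i$ to $v_{\pi(i)}$, otherwise using only slots of $\mathcal U$ that meet $[t_0,t_b]$, in the following cases.*

1. *If $n=s+1$, $b=3$, and no slot of $\mathcal U$ is alive at two consecutive $t_j$, then this holds for some permutation $\pi$ and for its composition with any transposition.*
2. *Suppose that for each $j$ at most $g$ slots of $\mathcal U$ are alive at both $t_j$ and $t_{j+1}$. If some integer $h>g$ satisfies $n-s\ge2h+g+1$ and $b\ge s/(h-g)+3$, then this holds for every $\pi$.*

*Proof.* By Menger's theorem, $\mathcal U$ contains $n$ disjoint induced paths, called lanes, each with only its first slot alive at $t_0$ and only its last at $t_b$. Assign distinct lanes to the $u_i$, giving each its own lane if it lies on one. Do the same for the $v_i$, and call their lanes *targets*. Put a token on each starting lane.

At $t_j$, a token may hop between lanes, using the first slot of each that is alive then. A lane is *stuck* in the step $[t_j,t_{j+1}]$ if this slot is the same at both times. An empty lane is *clean* if it was never used, or has had a step without being stuck since it was left. If tokens enter only clean lanes, they trace disjoint paths.

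(1) At $t_0$, one hop at most puts all tokens on targets. Three optional hops through the empty lane, at $t_1,t_2,t_3$, exchange any two tokens.

(2) At $t_0$, move the tokens off the lanes stuck in the last step, into empty lanes not stuck in that step. At each of $t_1,\dots,t_{b-1}$ do the following.

- Move as many tokens as possible, up to $h$, to their own clean targets.
- While fewer than $h$ targets are empty and some target holds a wrong token, move that token to a clean non-target lane.

The latter lane exists, since more than $h+g$ non-target lanes are empty and at most $g+h$ of them are not clean.

While a wrong token remains on a target, at least $h-g$ tokens reach their own targets at the next time. Hence no wrong token remains on a target after $t_{b-1}$. At $t_b$ every empty target is clean: one stuck in the last step has been empty since $t_0$, and no lane is stuck in all steps. The remaining tokens now move to their targets. ∎

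### 5.2 Windows of Small Width

**Lemma 5.2.** *Given a window of width at most $\omega$, we can list $2^{O(\omega)}$ peaks, including every unsafe one, in time $2^{O(\omega)}$ times a polynomial.*

Assume $\omega\ge3$, and put $j=\lceil\sqrt\omega\rceil$ and $\Lambda=54\omega^8$.

In a *routing*, tokens start on distinct slots. A token stays on its slot until the slot dies, and then moves to an unoccupied live slot. The trajectories are disjoint paths. Conversely, disjoint induced paths with exactly one slot alive at each end of the window form a routing.

A routing *respects* a peak $(y,u)$ if $u$ is never occupied or its token moves to $y$. In that case $u$ and $y$ do not lie on different trajectories.

**Claim 5.3.** *Suppose at most $\omega$ slots are alive at any time. Fix a linear order on the slots, and take the lexicographically first routing with prescribed initial and final positions. Call a slot* declined *if at some move it is alive, unoccupied, and earlier in the order than the slot chosen. At most $\omega^3+\omega$ slots are declined.*

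*Proof.* Ignore the at most $\omega$ slots alive at the right end. Suppose token $i$ declines $z$. Another token must take $z$ later. Otherwise $i$ could take $z$ and rejoin its trajectory when $z$ dies.

Suppose $i$ declines $\omega+1$ slots that are later taken by the same token $i'$. Choose one declining move for each, and let the latest decline $z_2$ at $\tau_2$. Not all these slots are alive at $\tau_2$, so one of them, $z_1$, is taken by $i'$ before $\tau_2$.

Let $i$ take $z_1$ instead of declining it, and then follow the trajectory of $i'$. When $i'$ would enter $z_1$, let it join the trajectory of $i$. At $\tau_2$, let $i'$ enter $z_2$ and resume its own trajectory. When $i$ would enter $z_2$, let it rejoin its own. This is an earlier routing with the same final positions, a contradiction. There are at most $\omega^2$ ordered pairs of tokens. ∎

A window is *balanced* if the number of live slots attains its minimum at both ends. The times attaining the minimum are *tight*, and the stretches between consecutive tight times are *excursions*. Join two slots if they have endpoints in a common excursion, and call the resulting classes *components*. A balanced window is an *$a$-giant* if some component has more than $a-j$ slots alive at one time.

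**Claim 5.4.** *Consider a balanced window $[l,r]$ with at most $a\le\omega$ live slots at any time, and a token on every slot alive at $l$. Suppose $a\le6j$, or we are given $\Lambda$ subwindows that are $a$-giants and have disjoint interiors. Within the time bound of Lemma 5.2, we can list $2^{O(\omega)}$ peaks with the following property. For every unlisted peak and every routing, some routing with the same final positions respects that peak.*

*Proof.* Let $s$ be the number of tokens.

*The list.* Let $t$ be an end of $[l,r]$ or of a given giant. For each of $[l,t]$ and $[t,r]$, prescribe the set of slots occupied at $t$, and the initial and final positions of at most $6j$ tokens. There are $2^{O(\omega)}$ such prescriptions.

For each feasible prescription, compute the lexicographically first routing, preferring younger slots. This is a reachability computation with at most $2^\omega\omega^{6j}$ states per time. List the peaks that this routing does not respect. At each of them $y$ is declined, so Claim 5.3 bounds their number. If $a\le6j$, all tokens can be prescribed and we are done.

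Otherwise fix an unlisted peak and feasible final positions. Let $\rho$ be the first routing with those positions, now preferring *older* slots. Divide the giants into $9\omega^3$ runs of $6\omega^5$ consecutive ones. By Claim 5.3, some run covers a period that contains neither endpoint of the peak, and in which no declined slot is born, dies or becomes occupied.

Let $D$ be the set of declined slots that are alive and unoccupied in this period. Call the other unoccupied live slots *free*. Every move in the period takes the oldest free slot.

*Available swaps.* Consider consecutive moves, by distinct tokens $i$ and $i'$, with a free slot at every time between them. We can exchange the subsequent trajectories of these tokens. Let $i$ repeatedly take the oldest slot that is free in $\rho$. It ends on the slot chosen by $i'$ in $\rho$, and $i'$ takes the slot originally chosen by $i$.

In each giant of the run, these swaps form a graph on the trajectories of $\rho$. We show that one component of this graph contains all but at most $j$ trajectories.

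If there is always a free slot in the giant, then all moving tokens are connected. The others sit on slots spanning the giant, and there are at most $j$ such slots.

Otherwise there is no free slot exactly at the tight times. Tokens moving in one excursion are connected. A slot with endpoints in two excursions carries a token that moves in both. Each token stays in one component of slots, and at most $j$ tokens lie outside the large component. This proves the assertion.

*Making tokens meet.* We designate at most one swap in each giant, and may apply it or not. Two tokens *meet* if they occupy the trajectories of a designated swap.

In a group of $3s$ giants, call a trajectory *good* if it is outside the large swap component at most $s$ times. At most $3j$ trajectories are not good. Two tokens on good trajectories can be made to meet within the group. Keep one of them fixed. Both starting trajectories lie in the large component at least $s$ times. Each time, either the other token can meet the fixed one, or the set of trajectories it can reach grows.

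In successive groups, make a new pair on good trajectories meet, until there is no such pair. After at most $s^2$ groups, all pairs among some $s-3j$ tokens have met. Doing this twice gives a *plan*, using at most $6\omega^3$ giants, and a set $Q$ of at least $s-6j$ tokens in which every pair meets in each half.

Every permutation is a product of two involutions. Thus reversing suitable decisions at these meetings permutes $Q$ arbitrarily and does not change where the other tokens end.

*Keeping the final positions.* Place $\omega^2$ plans in the run, each regarded as a fixed sequence of swaps and decisions. Among all decisions on these swaps whose total effect is the identity, choose those differing least from the plans. Two deviations cannot involve the same pair of tokens, because reversing both preserves the total effect. There are therefore fewer than $\omega^2$ deviations, and some plan is followed exactly.

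So the run can permute a set $Q$ of at least $s-6j$ tokens arbitrarily while agreeing with $\rho$ on the rest. On the side of the run containing the peak, replace $\rho$ by the computed routing with the same occupied set and the same end positions for the tokens outside $Q$. That routing respects the peak. Correct the resulting permutation of $Q$ inside the run. ∎

*Proof of Lemma 5.2.* We define a procedure $\mathrm{Search}(J,\mathcal S,a,\beta)$, where $\mathcal S$ is a set of slots with respect to which $J$ contains no $a$-giant. The first call uses the given window and its short slots, with $a=\omega+j$ and $\beta=24\omega$.

A call first restricts $\mathcal S$ to the slots short in $J$, and stops if some time has no live slot. A *block* is a window spanned by a slot of $\mathcal S$. Whenever we form a subwindow, we list the peaks with a slot of $\mathcal S$ alive at one of its ends.

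1. Recurse, with budget $\beta-1$ if this is nonnegative, on the longest initial block and the longest final block of $J$. The rest of $J$, its *middle*, meets only internal slots.
2. If the middle is nonempty, let $m$ be its minimum number of live slots. Divide it into the balanced window between the first and last times attaining $m$, and at most two windows outside it. For each of these, count the blocks $b$ in a greedy left-to-right division. If $b\le\beta$, form these blocks and recurse on each with budget $\beta-b$.
3. Treat each component of the balanced window separately. It has at most $a-j$ live slots. Apply Claim 5.4 with $a-j$ if possible. Otherwise, greedy selection by right ends divides the window into at most $\Lambda$ windows with no $(a-j)$-giant. Recurse on these with the component, $a-j$ and $\beta$.

A branch uses step 3 at most $\sqrt\omega+1$ times. Steps 1 and 2 make at most five divisions, and $5b\,20^{-b}\le1/4$ for $b\ge1$. By induction, the number of calls is at most $4\cdot20^{24\omega}(2\omega\Lambda)^{\sqrt\omega+1}=2^{O(\omega)}$. Here we ignore components confined to the interior of one excursion, as the routes considered in step 3 never use them. At most $\omega$ components remain.

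For correctness, fix a linkage and an unlisted peak whose slots lie on different routes. Follow the recursion as follows. Let $s$ be the number of routes in the current call.

If the peak lies in the balanced window and $s=m$, then every slot alive at a tight time belongs to a different route. Consecutive slots of a route therefore overlap within one excursion, so each route stays in one component. Follow step 3 into the component of the peak. In all other cases follow the block containing the peak.

If we reach Claim 5.4, we are done. Otherwise the budget runs out. Passing to a block lowers the width, so we have met at most $\omega$ divisions, whose numbers of blocks sum to more than $24\omega$. Step 1 counts as a division with $b=1$.

In each division from step 2 that we followed, at least $s+1$ slots are alive at all times. The left ends of its blocks determine $b-1$ steps, none spanned by a slot. At most three of these steps meet $u\cup y$. From the rest, choose at least $b/4-3$ *zones*, each consisting of three consecutive steps, with a step between any two zones.

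Lemma 5.1(1) applies to each zone. It reroutes the routes from their first slots alive at its left end to their last slots alive at its right end. Different zones use different slots, since zones of a later call use only slots internal to that call.

There are at least $3\omega$ zones. By symmetry, assume that at least $\omega$ lie to the left of the peak. In left-to-right order, the sets of routes passing through them are nested and decreasing, of sizes $s_1\ge s_2\ge\dots\ge2$. Choose $i$ minimizing $s_i+i$. Then the zones $i,\dots,i+s_i-2$ exist, and $s_{i+t}\ge s_i-t$.

In these zones install the base pairings of Lemma 5.1(1). At the peak, exchange the tails of the two routes so that $y$ follows $u$. This is possible because the predecessor of $y$ and the successor of $u$ are both alive there. The pairing is now wrong only on the $s_i$ paths through zone $i$, and the sets of paths through the zones are still nested.

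Choose nested sets $A_t$ of $s_i-t$ paths, for $0\le t<s_i$, with $A_t$ passing through zone $i+t$ whenever $t\le s_i-2$. In zone $i+t$, one transposition puts the correct start on the unique path of $A_t\setminus A_{t+1}$. Doing this from left to right restores the pairing and keeps $u,y$ on the same path. Hence the peak is safe. ∎

### 5.3 Arbitrary Windows

**Lemma 5.5.** *Consider a window with at most $W\ge2$ slots alive at any time. In time polynomial in $W$ and the input size, we can delete and contract internal slots so that $W^{O_\epsilon(1)}$ slots remain and the following holds. If each route of a linkage is discarded independently with probability $\epsilon$, then with probability at least $1-1/(3W)$ the remaining routes have an equivalent linkage in the reduced graph.*

*Proof.* Put $\delta=\epsilon/800$, $b=\lceil20/\epsilon\rceil+3$ and $a_0=C\log W$, where $C$ is sufficiently large in terms of $\epsilon$. We recursively process a window $J$ of width at most $a$, starting with $a=W$. "Short" refers to $J$.

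**Reduction Rule 5.1.** If $a\le a_0$, repeatedly apply Lemma 5.2 and flatten an unlisted peak.

This preserves every linkage and leaves $W^{O_\epsilon(1)}$ slots in $J$.

Suppose $a>a_0$. If some time has at most $a/20$ short slots alive, let $I$ be the window between the first and last such times. Its linkages have at most $s=\lfloor a/20\rfloor$ routes.

**Reduction Rule 5.2.** If more than $4s+2$ slots internal to $I$ are alive at some time, delete one that is neither among the $2s+1$ born first nor among the $2s+1$ dying last.

A linkage uses at most $2s$ slots at that time. An unused slot born earlier and an unused slot dying later can therefore replace the deleted one. After exhaustive application, $I$ has width at most $a/10+4s+2\le a/2$, and we recurse on it.

Let $J'=[l,r]$ be one of the at most two remaining parts of $J$, and put $g=\lfloor\delta a\rfloor$. A *step* from $t$ ends at the first time when at most $g$ of the short slots alive at $t$ survive. The window from $t$ to just before that time has width at most $(1-\delta)a$, as does an unfinished step.

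Take one step forward from $l$ and one backward from $r$, and recurse on these two windows, truncated if they overlap. If fewer than $b$ steps fit between them, recurse on those as well, and on the remainder. Otherwise we obtain times $t_0<\dots<t_b$, where we extend the last step to cover the whole middle.

**Reduction Rule 5.3.** In this last case, repeatedly flatten peaks of $[t_0,t_b]$ whose slots are alive at none of the $t_i$.

This leaves $O(bW^2)$ slots there. The recursion has depth $O(\delta^{-1}\log W)$ and branching $O(b)$. It therefore has $W^{O_\epsilon(1)}$ windows, with an exponent independent of $C$. This proves the size and time bounds.

Fix a linkage, carry it through all applications of Rule 5.2, and then discard routes. Consider an application of Rule 5.3. Let $m>a/20$ be the minimum number of short slots alive in $[t_0,t_b]$. The induced linkage of $J'$ has at most $m$ routes. By Chernoff's bound, at most $(1-\epsilon/2)m$ survive, except with probability $e^{-\epsilon m/8}$. For large $C$, the total failure probability is at most $1/(3W)$.

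Suppose there is no failure. Leave unchanged the at most $g$ routes with a slot spanning $[t_0,t_b]$. For each other surviving route, let $u_i$ be its first slot alive at $t_0$, and $v_i$ its last slot alive at $t_b$.

Let $\mathcal U$ consist of the slots internal to $J'$ that meet $[t_0,t_b]$, do not span it, and avoid the unchanged routes. At least $m-4g$ of them are alive at every time of $[t_0,t_b]$. Flattening preserves this bound, and does not change the slots alive at any $t_i$.

As $g\le\epsilon m/40$, there are at least $2\epsilon m/5$ more lanes than routes. Lemma 5.1(2) applies with $h=\lfloor\epsilon m/8\rfloor$ and reconnects each $u_i$ to $v_i$.

These replacements do not interfere. Their slots are internal to $J'$ and meet its middle, so they are not internal to any window processed recursively inside $J'$, or to any window disjoint from it. ∎

## 6 The Approximate Kernel

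**Theorem 1.1 (restated).** *For every $\epsilon>0$ there is a polynomial-time algorithm that, given $(G,k)$, outputs either $k+1$ disjoint holes or an induced minor $G'$ of $G$ with $(k+1)^{O_\epsilon(1)}$ vertices and $\nu(G')\ge(1-\epsilon)\nu(G)$. Consequently, Disjoint Hole Packing admits a PSAKS.*

*Proof.* Apply Proposition 2.1, and suppose it returns $X$. Compute $H$ and $K$ by Lemmas 3.1 and 4.1, and delete all vertices outside $X\cup H\cup K$. All bags are now small. There is a packing $\mathcal C$ of at least $(1-6\epsilon)\nu$ normal $K$-anchored rooted cycles.

Form a new set $M$ from the root of $T$ and one node of $T_v$ for each $v\in K$. Close it under least common ancestors. Then, for each $v\in K$ and each spine, add the ends of the intersection of $T_v$ with that spine. The set $M$ is small. If a region has two neighbours and meets $T_v$ for some $v\in K$, then $T_v$ contains its whole spine.

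Delete every inner vertex whose subtree meets no spine. By Observation 2.2, $\mathcal C$ uses none of them.

The vertices meeting a spine induce an interval graph, which we represent with distinct endpoints. The spine gives a window whose internal slots are the inner vertices of its region. In this window, $\mathcal C$ induces a linkage. By normality, each cycle contributes at most one route, and the root of a contributing cycle does not span the window. That root is therefore adjacent to no internal slot.

Apply Lemma 5.5 to every spine, with a small $W$ that bounds both the bag sizes and the number of spines. The result is an induced minor $G'$ of small size.

Discard each cycle of $\mathcal C$ independently with probability $\epsilon$. With probability at least $2/3$, all the remaining linkages survive in $G'$. By Markov's inequality, with probability at least $1/2$ at most $2\epsilon|\mathcal C|$ cycles are discarded. Choose an outcome with both properties.

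The rerouted cycles keep their root edges and gain only non-neighbours of their roots. Observation 2.3 gives
$$\nu(G')\ge(1-2\epsilon)(1-6\epsilon)\nu\ge(1-8\epsilon)\nu .$$
Rescaling $\epsilon$ proves the first statement.

For the PSAKS, if $k+1$ holes were found, output a trivial instance and let the lifting algorithm return those holes. Otherwise output $(G',k)$. Solutions lift without loss, and
$$\min\{\nu(G'),k+1\}\ge(1-\epsilon)\min\{\nu(G),k+1\}.$$
This is a $1/(1-\epsilon)$-approximate kernel of polynomial size. ∎

## 7 Conclusion

We showed that Disjoint Hole Packing admits a PSAKS, answering the question of [12]. Some loss is necessary unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The exponents of both our size bound and our running time depend on $\epsilon$, and we have not optimized them. Can either be made independent of $\epsilon$?

## References

1. A. Agrawal, D. Lokshtanov, P. Misra, S. Saurabh, M. Zehavi. Feedback vertex set inspired kernel for chordal vertex deletion. *ACM Trans. Algorithms*, 2019.
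2. H. L. Bodlaender, S. Thomassé, A. Yeo. Kernel bounds for disjoint cycles and disjoint paths. *Theoret. Comput. Sci.*, 2011.
3. J. Chaudhary, H. Gahlawat, M. Włodarczyk, M. Zehavi. Kernels for the disjoint paths problem on subclasses of chordal graphs. arXiv:2309.16892.
4. J. Czyżewska, T. Masařík, M. Pilipczuk, A. Reinald, P. Rzążewski. Induced Erdős–Pósa property for long holes, long thetas, and beyond. arXiv:2607.07697.
5. P. Erdős, R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.*, 1960.
6. T. Erlebach, M. Hoffmann, F. Kammer. On temporal graph exploration. *J. Comput. Syst. Sci.*, 2021.
7. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory Ser. B*, 1974.
8. S. Gunda, P. Jain, D. Lokshtanov, S. Saurabh, P. Tale. On the parameterized approximability of contraction to classes of chordal graphs. arXiv:2006.10364.
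9. B. M. P. Jansen, M. Pilipczuk. Approximation and kernelization for chordal vertex deletion. arXiv:1605.03001.
10. E. J. Kim, O. Kwon. Erdős–Pósa property of chordless cycles and its applications. *J. Combin. Theory Ser. B*, 2020. arXiv:1711.00667.
11. O. Klíma, L. Polák. Alternative automata characterization of piecewise testable languages. DLT 2013.
12. D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh. Lossy kernelization. STOC 2017; to appear in *SIAM J. Comput.* arXiv:1604.04111.
13. D. Marx. Chordless cycle packing is fixed-parameter tractable. ESA 2020, 71:1–71:19.
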